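\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Counting Rauzy classes by averaging long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\std}{\mathrm{std}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inv}{inv}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Delecroix's formulas for the number of irreducible permutations with given marked profile and spin parity, on which the enumeration of Rauzy classes rests. The count by spin parity is obtained by lifting long cycles to a Clifford algebra and summing the lifts. No surgery on surfaces and no induction is needed.
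\end{abstract}

\tableofcontents

\section{Introduction}

An interval exchange transformation cuts an interval into $n$ pieces and rearranges them by translations, according to a permutation $\pi\in S_n$. We record the order of the pieces before and after the exchange by two words, the \emph{top word} $1\,2\ldots n$ and the \emph{bottom word} $\pi^{-1}(1)\ldots\pi^{-1}(n)$.

\begin{definition}
The permutation $\pi$ is \emph{irreducible} if it preserves none of the sets $\{1,\ldots,k\}$ with $1\le k<n$. It is \emph{standard} if it exchanges $1$ and $n$.
\end{definition}

The renormalization introduced by Rauzy \cite{Rau79} acts on irreducible permutations by two moves. Each move takes the last letter of one word and reinserts it, in the same word, just after the letter that ends the other word. The orbits are the \emph{Rauzy classes}. They were classified by Kontsevich and Zorich \cite{KZ03} and by Boissy \cite{Boi12}, building on the work of Veech \cite{Vee82}.

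Delecroix \cite{Del13} computed their cardinalities. His main theorem is a recurrence for the number of irreducible permutations with prescribed invariants, whose coefficients are explicit counts of standard permutations. The delicate invariant is the spin parity, which he follows through a series of surgeries on translation surfaces. Our purpose is to prove the recurrence and the explicit counts by a direct computation.

\section{Main results}

An irreducible permutation on $n\geq2$ letters can be suspended into a translation surface. If the conical angles of this surface are $2\pi n_1,\ldots,2\pi n_k$, the partition $p=(n_1,\ldots,n_k)$ is the \emph{profile}. The \emph{marking} describes the two ends of the interval. It is $m|a$, with $0\le a<m$, if both ends lie at one singularity of angle $2\pi m$ and make an angle $(2a+1)\pi$ there. It is $m_l\odot m_r$ if they lie at distinct singularities, of angles $2\pi m_l$ and $2\pi m_r$. Writing $p'$ for the remaining parts of $p$, we get the \emph{marked profile} $\pp=(m|a,p')$ or $\pp=(m_l\odot m_r,p')$. We call $\pp$ \emph{odd} if all parts of $p$ are odd. In that case the permutation also has a \emph{spin parity} in $\{0,1\}$.

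Section~\ref{sec:invariants} gives combinatorial definitions of these invariants that apply to all permutations on $n\ge1$ letters. In that generality $m_l$ and $m_r$ may be $0$, which counts as an even part.

Let $\gamma(\pp)$ be the number of permutations with marked profile $\pp$. For odd $\pp$, let $\delta(\pp)$ be the number of those with spin parity $1$ minus the number of those with spin parity $0$. For other $\pp$, put $\delta(\pp)=0$. The superscripts $\irr$ and $\std$ restrict these counts to irreducible and to standard permutations.

For a partition $q=(q_1,\ldots,q_l)$ of $n$, let $z_q$ be the order of the centralizer of a permutation of cycle type $q$, with $z_\emptyset=1$. Write $q_I=\sum_{i\in I}q_i$, and set
\[
c(q)=\frac{(n-1)!}{n+1}\sum_{I\subset\{1,\ldots,l\}}(-1)^{|I|+q_I}\binom{n}{q_I}^{-1},
\qquad
d(q)=\begin{cases}\dfrac{(n-1)!}{2^{(n-l)/2}}&\text{if all $q_i$ are odd,}\\[2mm] 0&\text{otherwise.}\end{cases}
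\]
Replacing $I$ by its complement shows that $c(q)=0$ for $n+l$ odd. For $n+l$ even it shows that the sum is twice its restriction to $I\not\ni1$, which is the form used in \cite{Del13}. Finally, with $\uplus$ denoting the union of multisets, we attach two partitions to a marked profile:
\[
\begin{array}{lll}
\pp=(m|a,p'): & \pp^+=(a+1,m-a)\uplus p', & \pp^-=(a,m-a-1)\uplus p',\\[1mm]
\pp=(m_l\odot m_r,p'): & \pp^+=(m_l+m_r+1)\uplus p', & \pp^-=(m_l+m_r-1)\uplus p'.
\end{array}
\]

\begin{theorem}\label{thm:explicit}
For every marked profile $\pp$,
\[
\gamma(\pp)=\frac{c(\pp^+)}{z_{p'}}\qquad\text{and, if $\pp$ is odd,}\qquad \delta(\pp)=\frac{d(\pp^+)}{z_{p'}}.
\]
If the marking is $m|a$ with $1\le a\le m-2$, or $m_l\odot m_r$ with $m_l,m_r\ge1$, then also
\[
\gamma^{\std}(\pp)=\frac{c(\pp^-)}{z_{p'}}\qquad\text{and, if $\pp$ is odd,}\qquad \delta^{\std}(\pp)=\frac{d(\pp^-)}{z_{p'}}.
\]
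\end{theorem}

The main theorem passes from these numbers to irreducible permutations. All sums run over admissible markings and over partitions $p_1,p_2$ that may be empty.

\begin{theorem}\label{thm:main}
Let $(f,\varepsilon)$ be $(\gamma,-1)$ or $(\delta,+1)$. Then
\begin{align*}
f^{\irr}(m|a,p')={}&f(m|a,p')+\varepsilon\sum_{\substack{p_1\uplus p_2=p'\\ m_1+m_2=m-1\\ a_1+a_2=a-1}}f^{\irr}(m_1|a_1,p_1)\,f(m_2|a_2,p_2),\\[2mm]
f^{\irr}(m_l\odot m_r,p')={}&f(m_l\odot m_r,p')
+\varepsilon\sum_{\substack{p_1\uplus p_2=p'\\ k_1+k_2=m_l-1}}\ \sum_{0\le a<k_1}f^{\irr}(k_1|a,p_1)\,f(k_2\odot m_r,p_2)\\
&+\varepsilon\sum_{\substack{p_1\uplus p_2=p'\\ k_1+k_2=m_r-1}}\ \sum_{0\le a<k_2}f^{\irr}(m_l\odot k_1,p_1)\,f(k_2|a,p_2)\\
&+\varepsilon\sum_{p_1\uplus p_2\uplus(k_1+k_2+1)=p'}f^{\irr}(m_l\odot k_1,p_1)\,f(k_2\odot m_r,p_2).
\end{align*}
The coefficients are counts of standard permutations:
\begin{equation}\label{eq:coefficients}
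\begin{aligned}
f(m|a,p')&=f^{\std}(m+2|m-a,\,p'),\\
\gamma(m_l\odot m_r,p')&=\gamma^{\std}((m_l+1)\odot(m_r+1),\,p'),\\
\delta(m_l\odot m_r,p')&=\delta^{\std}(m_l+m_r+1;\,p')\qquad\text{for $m_r$ odd.}
\end{aligned}
\end{equation}
Here $\delta^{\std}(M;p')$ is the sum of $\delta^{\std}$ over all markings of the profile $(M)\uplus p'$ whose left end has angle $2\pi M$.
\end{theorem}

These are Theorems 2.2 and 2.3 of \cite{Del13}. All our references to that paper are to the arXiv version of June 2011, whose statements contain a few slips that are corrected above. Apart from misprints (in the definition of $z_p$, in one range of summation, and a $d$ in place of a $c$), there are two.
\begin{itemize}
\item The sum in the recurrence for $\delta^{\irr}(m|a,p')$ is printed with a minus sign. This would give $\delta^{\irr}(3|1,\emptyset)=-1$, whereas the only permutation counted is $(4\,3\,2\,1)$, of spin parity $1$.
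\item The printed definition of $\delta^{\std}(M;p')$ omits the markings $M\odot k$. This would give $\delta^{\irr}(1\odot1,(1))=2$ instead of $3$.
\end{itemize}

The application to Rauzy classes is as in \cite{Del13}. By \cite{KZ03,Boi12}, a class is determined by the profile, the angle at the left end, the spin parity when it is defined, and whether the class is hyperelliptic. Its cardinality is therefore a sum of numbers $\gamma^{\irr}$ or $(\gamma^{\irr}\pm\delta^{\irr})/2$, from which at most one hyperelliptic class has to be removed. The hyperelliptic classes are counted in \cite{Rau79} and, in the presence of marked points, by a separate argument in \cite[Section 5.3.1]{Del13}. We neither use nor reprove those counts.

Section~\ref{sec:invariants} sets up the invariants. Theorem~\ref{thm:explicit} is proved in Section~\ref{sec:enumeration} and Theorem~\ref{thm:main} in Section~\ref{sec:irreducible}.

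\subsection*{Proofs overview}

Closing up the two words of a permutation gives two $n$-cycles. The marked profile is read on their quotient $\sigma$ and on the two first letters. We therefore fix $\sigma$ and count the $n$-cycles $\tau$ such that $\sigma\tau$ is again an $n$-cycle. Without signs the answer is Boccara's formula \cite{Boc80}, for which we include the known short proof by characters.

For the signed count, we lift $\tau$ to a Clifford algebra by taking the sum $\psi_\tau$ of its subwords of odd length. There is a single linear form whose value at $\psi_\tau$ is $0$ when $\sigma\tau$ is not an $n$-cycle, and is otherwise a sign that determines the spin parity. The signed count is thus the value of this form at $\sum_\tau\psi_\tau$, where $\tau$ runs over \emph{all} $n$-cycles. In that sum every subword with more than one letter cancels by symmetry. This is Proposition~\ref{prop:average}, the new step of the proof. It replaces the removal of cylinders, the three lemmas on the resulting change of spin and the recurrence for $d$ in \cite[Section 4]{Del13}, as well as the study of spin under degeneration in \cite[Section 5.2]{Del13}.

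The other ingredients have earlier sources. The reduction to pairs of long cycles, the bijection with standard permutations and the splitting of the first irreducible factor are Delecroix's. The sum $G$ below is the form of the spin invariant used by De~Mourgues and Sportiello \cite{DS17}. Lifts of permutations to a Clifford algebra go back to Schur \cite{Sch11}. Serre \cite{Ser90} and Eskin, Okounkov and Pandharipande \cite{EOP08} related such lifts to the parity of branched coverings. Delecroix mentions \cite{EOP08} as a possible route to the numbers $d$, without pursuing it \cite[Section 4.1.1]{Del13}.

\section{Permutations and their invariants}\label{sec:invariants}

A \emph{labeled permutation} on an alphabet $\A$ with $n\ge1$ letters is a pair of words $(t,b)$, each using every letter once. An element of $S_n$ is such a pair up to renaming the letters. Permutations of $\A$ are composed from right to left.

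\subsection{Marked profile}

Let $x$ and $y$ be the first letters of $t$ and $b$. Let $\tau_t$ and $\tau_b$ be the $n$-cycles spelled by these words, and put $\sigma=\tau_t\tau_b^{-1}$.

\begin{definition}\label{def:marking}
If $x$ and $y$ lie in different cycles of $\sigma$, write $\sigma=(X)(Y)\,\sigma'$, where the word $X$ begins with $x$ and the word $Y$ ends with $y$. The marking is $m|a$, where $|X|=a+1$ and $|Y|=m-a$.

Otherwise write $\sigma=(XY)\,\sigma'$, where $X$ runs from $x$ to $y$ and $Y$ may be empty. The marking is $m_l\odot m_r$, where $|X|=m_l+1$ and $|Y|=m_r$.

In both cases $\sigma'$ is the product of the other cycles and $p'$ is its cycle type.
\end{definition}

So a marked profile $\pp$ is the same thing as a triple $(\sigma,x,y)$ up to renaming, and $\sigma$ has cycle type $\pp^+$.

Let us check that this agrees with the geometric definition. A suspension of an irreducible permutation is glued from a polygon whose upper and lower sides are labeled by $t$ and $b$. Name each of the $n-1$ inner vertices of the upper line by the letter that follows it. These vertices correspond to the downward separatrices, so each accounts for an angle $2\pi$. Turning around a singularity from the vertex $\alpha$, we cross the sides $\alpha$ and $\tau_b^{-1}\alpha$ and reach the vertex $\sigma\alpha$. There are two exceptions. From $y$ we pass the left corner and continue as if from $x$. Instead of reaching $x$, we pass the right corner and reach $\sigma y$.

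Hence the cycles of $\sigma'$ are the singularities away from the ends. If $\sigma=(X)(Y)\sigma'$, we meet in turn the left corner, the $a$ letters of $X$ other than $x$, the right corner and the $m-a$ letters of $Y$. If $\sigma=(XY)\sigma'$, the left singularity carries the $m_l$ letters of $X$ other than $x$, and the right one carries the $m_r$ letters of $Y$. These are the required markings.

\subsection{Spin parity}

For $S\subset\A$, let $\inv(S)$ be the number of pairs in $S$ that appear in opposite orders in $t$ and $b$. Put
\[
G(\pi)=\sum_{S\subset\A}(-1)^{|S|+\inv(S)}.
\]
The spin parity of a suspension is the Arf invariant, that is the majority value, of a quadratic form on its homology modulo $2$. The homology is spanned by the curves joining the two copies of a side. The form equals $1$ on each of these curves, and two of them have odd intersection exactly when their letters are inverted (see \cite[Appendix C]{Zor08} or \cite[Section 3.3.2]{Del13}). The value of the form on the sum of the curves in $S$ is thus $|S|+\inv(S)$. So the spin parity is $0$ if $G(\pi)>0$ and $1$ if $G(\pi)<0$.

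We take this as the definition for every permutation with odd marked profile. We shall see in Section~\ref{sec:proof} that $G(\pi)\ne0$ exactly for those permutations.

\subsection{Standard permutations}

For $\pi=(t,b)$ and two new letters $\mu,\nu$, put $\hat\pi=(\mu\,t\,\nu,\ \nu\,b\,\mu)$. This is a bijection from $S_n$ onto the standard permutations of $S_{n+2}$.

\begin{lemma}\label{lem:hat}
If $\pi$ has marked profile $\pp=(m|a,p')$ or $\pp=(m_l\odot m_r,p')$, then $\hat\pi$ has marked profile $\hat\pp=(m+2|m-a,p')$ or $\hat\pp=((m_r+1)\odot(m_l+1),p')$ respectively. Moreover
\[
G(\hat\pi)=-2\sum_{S\subset\A}(-1)^{\inv(S)}.
\]
\end{lemma}

\begin{proof}
The first letters of $\hat\pi$ are $\mu$ and $\nu$. Its quotient of cycles is obtained from $\sigma$ by inserting $\mu$ just after $y$ and $\nu$ just before $x$. Thus $(X)(Y)$ becomes $(\mu Y)(X\nu)$ and $(XY)$ becomes $(\mu Y\nu X)$, which gives $\hat\pp$.

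Each new letter is inverted with all the other letters. So for $S\subset\A$ the terms of $S$ and $S\cup\{\mu,\nu\}$ in $G(\hat\pi)$ cancel, while $S\cup\{\mu\}$ and $S\cup\{\nu\}$ each contribute $-(-1)^{\inv(S)}$.
\end{proof}

The map $\pp\mapsto\hat\pp$ is a bijection onto the marked profiles in the second half of Theorem~\ref{thm:explicit}, and $\hat\pp^-=\pp^+$.

\section{Enumerating permutations with a given marked profile}\label{sec:enumeration}

Fix a marked profile $\pp$ and a triple $(\sigma,x,y)$ that represents it on an alphabet $\A$ with $n$ letters. Let $T$ be the set of $n$-cycles $\tau$ such that $\sigma\tau$ is an $n$-cycle. For $\tau\in T$, let $\pi_\tau\in S_n$ be the permutation whose top word spells $\sigma\tau$ from $x$ and whose bottom word spells $\tau$ from $y$.

\begin{lemma}\label{lem:labels}
The map $\tau\mapsto\pi_\tau$ is $z_{p'}$-to-one from $T$ onto the permutations with marked profile $\pp$.
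\end{lemma}

\begin{proof}
The preimages of $\pi$ correspond to the ways of naming its letters so that its triple becomes $(\sigma,x,y)$. The names are forced on the cycles of the two first letters. On the other cycles there are $z_{p'}$ choices.
\end{proof}

\subsection{The count without signs}

The following formula is Boccara's \cite{Boc80}. The proof by characters goes back to Stanley \cite{Sta81}; see also \cite[Section 2]{Des26}.

\begin{proposition}\label{prop:boccara}
If $\sigma$ has cycle type $q$, then $|T|=c(q)$.
\end{proposition}

\begin{proof}
Let $W\subset\mathbb{C}^{\A}$ be the space of vectors with sum zero. For $0\le k\le n-1$ the representation $\Lambda^kW$ of the symmetric group is irreducible \cite[Proposition 3.12]{FH91}; call its character $\chi_k$. If $\rho$ has cycle lengths $r_i$, then
\begin{equation}\label{eq:det}
\sum_k\chi_k(\rho)\,u^{n-1-k}v^k=\det{}_W(u+v\rho)=\frac1{u+v}\prod_i\big(u^{r_i}-(-v)^{r_i}\big).
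\end{equation}
At $(u,v)=(1,-1)$ this polynomial equals $n$ if $\rho$ is an $n$-cycle and $0$ otherwise. It also shows that $\chi_k=(-1)^k$ on $n$-cycles. By Schur's lemma, the sum of all $n$-cycles acts on $\Lambda^kW$ as the scalar $(-1)^k(n-1)!/\binom{n-1}{k}$. Summing over all $n$-cycles $\tau$, we get
\[
|T|=\frac1n\sum_k(-1)^k\sum_\tau\chi_k(\sigma\tau)
=(n-1)!\sum_k\frac{\chi_k(\sigma)}{n\binom{n-1}{k}}
=(n-1)!\int_0^1\prod_i\big((1-v)^{q_i}-(-v)^{q_i}\big)\,dv.
\]
The last step uses \eqref{eq:det} and $\int_0^1v^k(1-v)^{N-k}dv=1/\big((N+1)\binom Nk\big)$ with $N=n-1$. Expanding the product and using the same integral with $N=n$ gives $c(q)$.
\end{proof}

\subsection{Lifting long cycles}

Consider the real Clifford algebra with generators $e_\alpha$, $\alpha\in\A$, and relations $e_\alpha^2=1$ and $e_\alpha e_\beta=-e_\beta e_\alpha$ for $\alpha\ne\beta$. For a word $w$ with distinct letters, the \emph{monomial} $e_w$ is the product of the corresponding generators. Choosing one word for each subset of $\A$ gives a basis. An element is \emph{even} or \emph{odd} if it involves only words of that parity.

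Let $\tr U$ be the coefficient of $1$ in $U$, so that $\tr(UV)=\tr(VU)$. Let $U\mapsto U^*$ be the anti-automorphism that reverses words. Then $\tr(e_ve_w^*)$ is the signature of the rearrangement from $v$ to $w$ if these words have the same letters, and is $0$ otherwise.

A \emph{lift} of a permutation $\rho$ of $\A$ is an even or odd element $U$ such that
\[
UU^*=1\qquad\text{and}\qquad Ue_\alpha=e_{\rho\alpha}U\quad\text{for all }\alpha\in\A.
\]
A product of lifts is a lift of the product. An even monomial anticommutes with the generators it contains and commutes with the others, so an even central element is a scalar. If $U$ and $U'$ are lifts of $\rho$ of the same parity, then $U^{-1}U'$ is even and central, and hence $U'=\pm U$.

For an $n$-cycle $\tau$, choose a word $w$ that spells it and set
\[
\psi_\tau=2^{-(n-1)/2}\sum_{\substack{v\text{ subword of }w\\ |v|\text{ odd}}}e_v ,
\]
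where subwords need not be consecutive. Rotating a word of odd length is an even rearrangement, so $\psi_\tau$ does not depend on the choice of $w$.

\begin{lemma}\label{lem:psi}
The element $\psi_\tau$ is a lift of $\tau$. If $w$ spells $\tau$ from the letter $\beta$, then
\begin{equation}\label{eq:even}
e_\beta\psi_\tau=2^{-(n-1)/2}\sum_{\substack{v\text{ subword of }w\\ |v|\text{ even}}}e_v .
\end{equation}
\end{lemma}

\begin{proof}
Left multiplication by $e_\beta$ adds or deletes the first letter of $w$ in each subword, with no change of sign. This gives \eqref{eq:even}. Right multiplication by $e_{\tau^{-1}\beta}$ does the same with the last letter, so it gives the same sum. As $\beta$ is arbitrary, $\psi_\tau e_\alpha=e_{\tau\alpha}\psi_\tau$ for all $\alpha$. Reversing, $e_\alpha\psi_\tau^*=\psi_\tau^*e_{\tau\alpha}$. So $\psi_\tau\psi_\tau^*$ is even and central, and it equals its trace, which is $1$.
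\end{proof}

From now on assume that $\sigma$ is an even permutation, with cycles $C_1,\ldots,C_l$. Form each $\psi_{C_i}$ on the letters of $C_i$, choose a monomial $e_\A$ containing all the letters, and put
\[
\Theta=e_\A\,\psi_{C_1}\cdots\psi_{C_l},\qquad \theta=\tr\Theta .
\]
Moving $e_\alpha$ across $\Theta$ from the right turns it into $e_{\sigma\alpha}$, with the sign $(-1)^{l-1}(-1)^{n-1}=1$. So $\Theta$ is an even lift of $\sigma$. Multiplication by $e_\A$ replaces each set of letters by its complement. Therefore the coefficient in $\Theta$ of a monomial with set of letters $S$ is
\begin{equation}\label{eq:theta}
\pm2^{-(n-l)/2}\quad\text{if every $|C_i\setminus S|$ is odd,}\qquad 0\quad\text{otherwise.}
\end{equation}
Taking $S=\emptyset$ gives $(n-1)!\,|\theta|=d(\pp^+)$.

\subsection{The count with signs}

For $\tau\in T$, both $\Theta\psi_\tau$ and $\psi_{\sigma\tau}$ are odd lifts of $\sigma\tau$. So there is a sign $\lambda(\tau)=\pm1$ with
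\begin{equation}\label{eq:lambda}
\psi_{\sigma\tau}=\lambda(\tau)\,\Theta\psi_\tau .
\end{equation}

\begin{proposition}\label{prop:average}
We have $\displaystyle\sum_{\tau\in T}\lambda(\tau)=(n-1)!\,\theta$.
\end{proposition}

\begin{proof}
Put $h=\sum_\alpha e_\alpha$, so that $h^2=n$, and consider the linear form
\[
L(U)=\frac{2^{(n-1)/2}}{n}\,\tr(h\,\Theta\,U).
\]
For $\tau\in T$, equation \eqref{eq:lambda} gives $L(\psi_\tau)=\lambda(\tau)$.

Let $\tau$ be an $n$-cycle outside $T$, and let $V=\Theta\psi_\tau$, a lift of $\sigma\tau$. For any letter $\alpha$, some cycle $C$ of $\sigma\tau$ avoids $\alpha$. The element $g=\sum_{\beta\in C}e_\beta$ is invertible, since $g^2=|C|$. It commutes with $V$ and anticommutes with $e_\alpha$. Hence $\tr(e_\alpha V)=\tr(ge_\alpha Vg^{-1})=-\tr(e_\alpha V)$, and $L(\psi_\tau)=0$.

The required sum is therefore $L(\Psi)$, where $\Psi$ is the sum of $\psi_\tau$ over all $n$-cycles. Exchanging two letters defines an automorphism of the algebra that fixes $\Psi$ and negates every monomial containing both letters. So only the monomials with one letter survive, and $\Psi=(n-1)!\,2^{-(n-1)/2}h$. Finally $\tr(h\Theta h)=n\theta$.
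\end{proof}

It remains to relate $\lambda(\tau)$ to the spin parity. Put $\kappa=\tr(e_x\Theta e_y)$.

\begin{lemma}\label{lem:gauss}
For $\tau\in T$,
\[
G(\pi_\tau)=-2^{n-1}\lambda(\tau)\,(\theta-\kappa),\qquad G(\hat\pi_\tau)=-2^{n}\lambda(\tau)\,(\theta+\kappa).
\]
If the marking is $m_l\odot m_r$, then $\kappa=(-1)^{m_l}\theta$. If it is $m|a$, then $\kappa\ne0$ if and only if $a+1$ and $m-a$ are even and all parts of $p'$ are odd.
\end{lemma}

\begin{proof}
The signature of the rearrangement between the top and bottom subwords with letters $S$ is $(-1)^{\inv(S)}$. By the definition of $\psi$, \eqref{eq:even} and \eqref{eq:lambda},
\begin{align*}
\sum_{|S|\text{ odd}}(-1)^{\inv(S)}&=2^{n-1}\tr(\psi_{\sigma\tau}\psi_\tau^*)=2^{n-1}\lambda(\tau)\,\theta,\\
\sum_{|S|\text{ even}}(-1)^{\inv(S)}&=2^{n-1}\tr(e_x\psi_{\sigma\tau}\psi_\tau^*e_y)=2^{n-1}\lambda(\tau)\,\kappa .
\end{align*}
With Lemma~\ref{lem:hat}, this gives both values of $G$.

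For $\alpha\ne y$ we have $\tr(e_{\sigma\alpha}\Theta e_y)=\tr(\Theta e_\alpha e_y)=-\tr(e_\alpha\Theta e_y)$, while $\tr(e_y\Theta e_y)=\theta$. For the marking $m_l\odot m_r$ it takes $m_l$ steps of $\sigma$ to go from $x$ to $y$, so $\kappa=(-1)^{m_l}\theta$. For the marking $m|a$, the number $\kappa$ is up to sign the coefficient of $e_xe_y$ in $\Theta$, and \eqref{eq:theta} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:explicit}}\label{sec:proof}

Lemmas~\ref{lem:hat} and~\ref{lem:labels} and Proposition~\ref{prop:boccara} give $\gamma(\pp)=\gamma^{\std}(\hat\pp)=c(\pp^+)/z_{p'}$. Since $\hat\pp^-=\pp^+$, this proves the formulas for $\gamma$ and $\gamma^{\std}$.

For the signed counts we may keep the assumption that $\sigma$ is even. Indeed it holds whenever $T$ is nonempty, and also whenever $\pp$ or $\hat\pp$ is odd. Recall that $\theta\neq0$ exactly when all parts of $\pp^+$ are odd. Lemma~\ref{lem:gauss} then shows, for both kinds of marking, that
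\[
\theta-\kappa\ne0\iff\pp\text{ is odd},\qquad \theta+\kappa\ne0\iff\hat\pp\text{ is odd},
\]
and that $\kappa\in\{0,\theta,-\theta\}$ when $\theta\ne0$. In particular, $G$ is nonzero exactly on the permutations with odd marked profile, as announced. So for every $\pp$,
\begin{equation}\label{eq:delta}
-\delta(\pp)=\sum_{\pi\text{ of marked profile }\pp}\sgn G(\pi),
\end{equation}
with $\sgn0=0$, and likewise for $\delta^{\irr}$ and $\delta^{\std}$. By Lemma~\ref{lem:labels}, Lemma~\ref{lem:gauss} and Proposition~\ref{prop:average},
\[
z_{p'}\,\delta(\pp)=(n-1)!\;\theta\,\sgn(\theta-\kappa),\qquad
z_{p'}\,\delta^{\std}(\hat\pp)=(n-1)!\;\theta\,\sgn(\theta+\kappa).
\]
If $\theta\ne0$, each of $\theta\pm\kappa$ either vanishes or has the sign of $\theta$. Hence the first quantity equals $(n-1)!\,|\theta|=d(\pp^+)$ when $\pp$ is odd, and so does the second when $\hat\pp$ is odd. \qed

\section{From all permutations to irreducible ones}\label{sec:irreducible}

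\subsection{Concatenation}

The \emph{concatenation} of $\pi_1=(t_1,b_1)$ and $\pi_2=(t_2,b_2)$, on disjoint alphabets, is $\pi_1\cdot\pi_2=(t_1t_2,b_1b_2)$. We index the data of Definition~\ref{def:marking} by $1$ and $2$ accordingly.

\begin{lemma}\label{lem:concat}
We have $G(\pi_1\cdot\pi_2)=G(\pi_1)\,G(\pi_2)$. The marking of $\pi_1\cdot\pi_2$ is given by the table below. Its partition $p'$ is $p'_1\uplus p'_2$, with one extra part $r_1+l_2+1$ in the last row.
\[
\begin{array}{|c|c||c|c|}
\hline
\pi_1&\pi_2&\text{new cycles}&\pi_1\cdot\pi_2\\
\hline
m_1|a_1&m_2|a_2&(X_1X_2)(Y_2Y_1)&(m_1+m_2+1)\,|\,(a_1+a_2+1)\\
m_1|a_1&l_2\odot r_2&(X_1X_2Y_1Y_2)&(m_1+l_2+1)\odot r_2\\
l_1\odot r_1&m_2|a_2&(X_1Y_2Y_1X_2)&l_1\odot(r_1+m_2+1)\\
l_1\odot r_1&l_2\odot r_2&(X_1Y_2)(X_2Y_1)&l_1\odot r_2\\
\hline
\end{array}
\]
\end{lemma}

\begin{proof}
No letter of $\pi_1$ is inverted with a letter of $\pi_2$, so $G$ is multiplicative. The cycles of the concatenation are $(x_1\,x_2)\tau_{t_1}\tau_{t_2}$ and $(y_1\,y_2)\tau_{b_1}\tau_{b_2}$. Hence
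\[
\sigma=(x_1\,x_2)\,\sigma_1\sigma_2\,(y_1\,y_2).
\]
This product keeps the cycles of $\sigma_1'$ and $\sigma_2'$ and reassembles the others as in the third column. The fourth column follows by counting letters, with $x=x_1$ and $y=y_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

A reducible permutation is $\pi_1\cdot\pi_2$ for a unique irreducible $\pi_1$ and a unique nonempty $\pi_2$. Give each permutation the weight $1$, or else the weight $\sgn G$. Both weights are multiplicative. By \eqref{eq:delta}, their sums over a marked profile are $F=\gamma$ and $F=-\delta$ respectively. Thus
\[
F(\pp)=F^{\irr}(\pp)+\sum F^{\irr}(\pp_1)\,F(\pp_2),
\]
where the sum runs over the pairs $(\pp_1,\pp_2)$ that give $\pp$ in Lemma~\ref{lem:concat}. The first row of the table yields the recurrence for $m|a$. The other three rows yield the three sums in the recurrence for $m_l\odot m_r$.

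The first two identities of \eqref{eq:coefficients} are immediate from Theorem~\ref{thm:explicit}. In the third, put $M=m_l+m_r+1$. Both sides vanish unless $q=(M)\uplus p'$ has only odd parts, so assume that it does. Let $n$ be the sum of $q$, and let $D=d(q)/((n-1)z_{p'})$. By Theorem~\ref{thm:explicit}, the marking $M|a$ contributes $2D$ to $\delta^{\std}(M;p')$ for each of the $(M-1)/2$ odd values of $a$, and nothing for even $a$. If $k$ has multiplicity $j$ in $p'$, the marking $M\odot k$ contributes $kjD$, because deleting a part $k$ divides $z_{p'}$ by $kj$. The total is $(n-1)D=d(q)/z_{p'}=\delta(m_l\odot m_r,p')$. \qed

\subsection{An example}

Sum over all markings of the profiles $(1)$, $(3)$ and $(5)$. Theorem~\ref{thm:explicit} gives $\gamma=1,\,8,\,180$ and $\delta=1,\,6,\,90$. By Theorem~\ref{thm:main}, $\gamma^{\irr}=\delta^{\irr}=1$ for the profile $(1)$ and $\gamma^{\irr}=\delta^{\irr}=7$ for the profile $(3)$. For the profile $(5)$ we get
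\[
\gamma^{\irr}=180-1\cdot8-7\cdot1=165,\qquad \delta^{\irr}=90+1\cdot6+7\cdot1=103.
\]
So there are $134$ irreducible permutations of spin parity $1$ and $31$ of spin parity $0$. These are the cardinalities of the two Rauzy classes with profile $(5)$.

\end{document}
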